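\documentclass[leqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hd}{\mathcal{H}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Reshetnyak's theorem for minimal quasiregular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-constant map $\R^n\supset\Omega\to\R^m$ of bounded distortion that is stationary for the area has discrete fibers. Outside a closed, locally porous, non-separating set, it is locally a quasiconformal parametrization of a minimal submanifold. This covers every quasiregular curve with calibrated tangent planes, whatever its distortion. For $n\ge3$, we show that the singular set is discrete when the distortion is at most a constant $K_0(n,m)>1$. We also prove that the class is closed under locally uniform convergence, with no loss of area. The results apply to Smith maps with respect to bounded measurable conformal structures.
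\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
A non-constant quasiregular mapping $\R^n\supset\Omega\to\R^n$ is discrete and open by Reshetnyak's theorem \cite{Res89}. It has no branch points if $n\ge3$ and its distortion is close to one \cite{MRV71,Gol71}. For the quasiregular curves of Pankka \cite{Pan20}, whose target has higher dimension, even discreteness fails \cite{IVV02,Ros10,HPP23}. We show that both classical theorems have counterparts in every codimension for curves that are critical points of the area.

\begin{theorem}\label{thm:reshetnyak}
Let $2\le n\le m$ and let $F\colon\R^n\supset\Omega\to\R^m$ be a non-constant minimal quasiregular curve. Then
\begin{enumerate}
\item every fiber of $F$ is discrete;
\item $DF$ has rank $n$ almost everywhere;
\item the singular set $S_F$ is closed and locally porous, and it does not separate any subdomain of $\Omega$.
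\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:small}
For $3\le n\le m$, there exists $K_0=K_0(n,m)>1$ such that every non-constant minimal $K_0$-quasiregular curve $\R^n\supset\Omega\to\R^m$ has a discrete singular set.
\end{theorem}

We now define the terms. For a linear map $A\colon\R^n\to\R^m$, let $J(A)=\det(A^TA)^{1/2}$. If $A$ is injective, the gradient of $J$ at $A$ is
\[
\sigma(A)=J(A)\,A(A^TA)^{-1},
\]
and we set $\sigma(0)=0$. Write $J_F=J(DF)$. For $K\ge1$ and $\Lambda\ge0$, the class $\M(K,\Lambda)$ consists of the continuous maps $F\in W^{1,n}_{loc}(\Omega,\R^m)$ on domains $\Omega\subset\R^n$ that satisfy
\begin{gather}
\|DF\|^n\le KJ_F\quad\text{almost everywhere},\label{eq:distortion}\\
\Big|\int_\Omega\langle\sigma(DF),D\varphi\rangle\Big|\le\Lambda\int_\Omega|\varphi|\,J_F\quad\text{for all }\varphi\in C_c^\infty(\Omega,\R^m).\label{eq:stationary}
\end{gather}
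The maps in $\M(K,0)$ are the \emph{minimal $K$-quasiregular curves}, and $\Lambda$ is a bound for the mean curvature. \emph{Both theorems hold, and will be proved, for the classes $\M(K,\Lambda)$}, with $K_0$ independent of $\Lambda$.

A point is \emph{regular} if $F$ maps a neighborhood of it homeomorphically onto an embedded $n$-dimensional $C^1$ submanifold. This homeomorphism is then locally quasiconformal. When $\Lambda=0$, the submanifold is minimal and real-analytic. The remaining points form the \emph{singular set} $S_F$. \emph{Local porosity} means that each point has a neighborhood $W$ and a constant $c>0$ such that every small ball $B(x,\delta)$ with $x\in W$ contains a ball of radius $c\delta$ that misses $S_F$. It implies that compact subsets of $S_F$ have Hausdorff dimension less than $n$.

The main examples are the \emph{calibrated quasiregular curves}. These are the maps with
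\begin{equation}\label{eq:calibrated}
\|DF\|^n\le K\star F^*\omega\quad\text{and}\quad\star F^*\omega=J_F
\end{equation}
almost everywhere, where $\omega$ is a calibration \cite{HL82}. In other words, they are the quasiregular $\omega$-curves whose tangent planes are calibrated. They appear in Ikonen--Pankka \cite[Section~1.3]{IP24}. For $m=n$, they are the quasiregular mappings. For $K=1$, they are the conformal curves, or Smith maps \cite{Smi11,CKM20}. By Lemma~\ref{lem:examples}, the target may be any Riemannian manifold and $\omega$ need not be closed. The same lemma covers continuous weakly conformal $n$-harmonic maps with respect to any bounded measurable conformal structure on the domain.

The closest earlier results concern conformal maps. Ikonen \cite{Iko26} proved that conformal curves between Euclidean spaces have discrete singular sets and discrete fibers, using a frequency function for $|DF|^n$. Iliashenko \cite{Ili26} extended this to smooth Riemannian manifolds and to weakly conformal $n$-harmonic maps, using the Ricci curvature of the induced metric. In that setting, $S_F$ is the zero set of $DF$ by Ferrand's theorem \cite{LF76}. Both arguments rest on curvature identities that are not available for $K>1$. We use neither of them, so we also obtain a new proof of these discreteness theorems.

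Allowing $K>1$ changes the scope of the theory. The image of a conformal curve $\R^n\supset\Omega\to\R^m$ must be conformally flat, which is an overdetermined condition for $n\ge3$. In contrast, every minimal submanifold is locally the image of a curve in $\M(K_0,0)$. For larger $K$, the class contains the quasiregular branched covers of minimal submanifolds, as well as varieties with singular sets of codimension two. An example is
\[
\C\times\R^{n-2}\ni(z,t)\mapsto\big(z^2/|z|,\ z^3/|z|^{3/2},\ t\big),\qquad|z|<1.
\]
Thus Theorem~\ref{thm:small} needs a bound on the distortion. Isolated singular points occur already for $K=1$ \cite[Theorem~1.4]{Iko26}.

No minimizing property is assumed, so Theorem~\ref{thm:reshetnyak} is also a partial regularity theorem for stationary varifolds that admit a parametrization of bounded distortion. For a general stationary integral varifold, Allard's theorem \cite{All72} gives only a dense set of regular points. Our next result shows that such parametrizations survive limits.

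\begin{theorem}\label{thm:compactness}
Let $F_j\in\M(K_j,\Lambda_j)$ converge locally uniformly on $\Omega$ to $F$, where $K_j\to K$ and $\Lambda_j\to\Lambda$. Then $F\in\M(K,\Lambda)$, and $J_{F_j}\to J_F$ weakly in $L^1_{loc}(\Omega)$.
\end{theorem}

For surfaces, regularity and multiplicity one theorems of this kind are due to Pigati and Rivi\`ere \cite{PR20a,PR20b}. Since $F^*\omega$ is weakly continuous, the condition \eqref{eq:calibrated} also passes to the limit.

\begin{corollary}\label{cor:bubbling}
Let $F_j\in\M(K,\Lambda)$ be uniformly bounded on $\Omega$, with $\sup_j\int_\Omega J_{F_j}<\infty$. Then a subsequence converges, locally uniformly outside a finite set, to a map $F\in\M(K,\Lambda)$ defined on all of $\Omega$.
\end{corollary}

Cheng, Karigiannis and Madnick \cite[Section~1.1]{CKM20} look for a class of parametrizations of calibrated submanifolds that can degenerate to branched covers. By \cite{Iko26,Ili26}, Smith maps of a smooth conformal structure cannot branch along a curve. Calibrated quasiregular curves can, and by Corollary~\ref{cor:bubbling} they retain compactness. By Theorem~\ref{thm:small}, such branching requires distortion larger than $K_0$.

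Finally, we describe the singularities that remain when the distortion is small.

\begin{corollary}\label{cor:cones}
Let $3\le n\le m$ and let $F\in\M(K_0,\Lambda)$ be non-constant. The image of each blow-up of $F$ is a cone over a minimally immersed homotopy $(n-1)$-sphere in $\mathbb S^{m-1}$. The singular set is empty if $m=n$, if $(n,m)=(3,4)$, or if $F$ is calibrated by the Special Lagrangian form on $\C^3$.
\end{corollary}

The case $m=n$ is the theorem of \cite{MRV71,Gol71}. The last case extends \cite[Theorem~1.5]{Iko26} to $K>1$ in dimension three. Our proof gives no explicit value for $K_0$.

\subsection{Outline of the manuscript}
Section~\ref{sec:prelim} collects the preliminaries. In Section~\ref{sec:density}, we show that the fibers are totally disconnected. The argument is Reshetnyak's capacity argument, with a test function as in \cite{MV98,OZ08}. Each point $x$ then has small neighborhoods that are mapped to varifolds without boundary. Their density at $F(x)$ is the \emph{local density} $\theta_F(x)\ge1$, which replaces the local index of a quasiregular mapping. Counting preimages by the monotonicity formula gives discreteness; the formula is used for the same purpose in \cite{Ili26}. We also prove an analogue of Martio's estimate \cite{Mar70}:
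\[
|F(z)-F(x)|=O(|z-x|^\beta)\quad\text{for }\beta<\theta_F(x)^{\frac1{n-1}}/K\text{ and }\Lambda=0.
\]
The exponent is sharp, since a radially homogeneous conformal curve of degree $\gamma$ has local density $\gamma^{n-1}$ at the origin.

Theorem~\ref{thm:compactness} is proved in Section~\ref{sec:limits}. A limit curve carries, a priori, a multiplicity. We exclude it by following the orientation of the sheets from small scales to large ones.

In Section~\ref{sec:cones}, we study blow-ups. A singular point away from the vertex of a blow-up forces a singular set whose image has positive length. When $K=1$, there is no such point because $\log|F|$ is $n$-harmonic.

The remaining results are proved in Section~\ref{sec:proofs}. Porosity is the analogue of a theorem of Sarvas \cite{Sar75}, and non-separation is the analogue of the \v Cernavski\u\i--V\"ais\"al\"a theorem \cite{Vai66}. For Theorem~\ref{thm:small}, compactness handles the points of bounded density, and the H\"older estimate reduces the problem to these. Bonk and Heinonen \cite{BH04} split the branch set by the local index in a similar way.

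\section{Preliminaries}\label{sec:prelim}

\subsection{Standard notation}
We fix $2\le n\le m$. The volume of the unit ball of $\R^n$ is $v_n$, and $\|A\|$ is the operator norm. A \emph{continuum} is a compact connected set with more than one point.

We use the Loewner property of balls \cite{HK98}. Let $B\subset\R^n$ be a ball of radius $r$, and let $E_0,E_1\subset\overline B$ be continua of diameter at least $\kappa r$. If $u\in C(\overline B)\cap W^{1,n}(B)$ satisfies $u\le0$ on $E_0$ and $u\ge T>0$ on $E_1$, then
\begin{equation}\label{eq:loewner}
\int_B|\nabla u|^n\ge c(n,\kappa)\,T^n.
\end{equation}
We also need three topological facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} A relatively closed set that separates a domain in $\R^n$ has topological dimension at least $n-1$. A $k$-dimensional subset of $\R^k$ has interior points \cite[Chapter~IV]{HW41}.
\item\label{T2} The branch set of a discrete open map $\Omega\to\R^n$ does not separate any subdomain. It contains no point where the map is differentiable with non-zero Jacobian \cite{Vai66}, \cite[Section~I.4]{Ric93}.
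\item\label{T3} For $n\ge3$, removing a relatively closed $\Hd^{n-2}$-null set from an $n$-ball leaves a simply connected domain \cite[Lemma~3.3]{MRV71}.
\end{enumerate}

\subsection{Varifolds}
Let $V$ be a rectifiable $n$-varifold in an open set $O\subset\R^m$, with multiplicity at least one and generalized mean curvature at most $\Lambda$. For the following facts, see \cite{All72,Sim83,Whi97}.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} The ratio $e^{\Lambda r}\|V\|(B(y,r))/(v_nr^n)$ is non-decreasing while $B(y,r)\subset O$. Its limit $\Theta(V,y)$ as $r\to0$ is upper semicontinuous in $y$ and is at least one on the support.
\item\label{V2} If $\Lambda=0$, $O=\R^m$, and this ratio is constant in $r$, then $V$ is a cone with vertex $y$, and $Y-y\in T_YV$ almost everywhere. The points of density $\Theta(V,y)$ form an affine subspace, the \emph{spine}, and $V$ is invariant under translations along it.
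\item\label{V3} There is $\varepsilon_0=\varepsilon_0(n,m)>0$ with the following property. If $V$ is integral and $1\le\Theta(V,y)<1+\varepsilon_0$, then near $y$ it is an embedded $C^{1,\alpha}$ submanifold with multiplicity one.
\item\label{V4} A limit of integral varifolds with bounded mass and bounded mean curvature is integral.
\item\label{V5} If $\Lambda=0$, $O$ is a ball, and $V$ is supported in an $n$-plane $P$, then $V$ is a constant multiple of $P\cap O$.
\end{enumerate}

\subsection{The first variation}
Let $A$ be injective, and let $\Pi_A$ be the orthogonal projection onto its range. The norm $\|\sigma(A)\|$ is the product of the $n-1$ largest singular values of $A$. Hence
\begin{equation}\label{eq:algebra}
A\sigma(A)^T=J(A)\Pi_A\quad\text{and}\quad J(A)^{\frac{n-1}n}\le\|\sigma(A)\|\le\|A\|^{n-1}.
\end{equation}
Under \eqref{eq:distortion}, $DF$ is almost everywhere injective or zero. We abbreviate $\sigma=\sigma(DF)$ and $\Pi=\Pi_{DF}$.

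\begin{lemma}\label{lem:examples}
Let $M\subset\R^m$ be a smooth submanifold, and let $F\in W^{1,n}_{loc}(\Omega,M)$ be continuous and satisfy \eqref{eq:distortion}. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\int\langle\sigma,D\psi\rangle=0$ for all continuous, compactly supported $\psi\in W^{1,n}$ that are tangent to $M$ along $F$.
\item $\star F^*\omega=J_F$ for a smooth $n$-form $\omega$ on $M$ of comass at most one.
\end{enumerate}
Then \eqref{eq:stationary} holds locally, with $\Lambda$ controlled by the second fundamental form of $M$ and by $d\omega$. If $M=\R^m$, and $d\omega=0$ in case \textup{(b)}, then $\Lambda=0$.
\end{lemma}

\begin{proof}
Split $\varphi=\varphi^\top+\varphi^\perp$ into its tangential and normal parts along $F$. The columns of $\sigma$ are tangent to $M$, so \eqref{eq:algebra} gives
\[
\langle\sigma,D\varphi^\perp\rangle=-J_F\langle\varphi,\tr_\Pi\mathrm{II}\rangle.
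\]
This settles (a). For (b), let $F_t$ be the nearest point projection of $F+t\varphi$ to $M$. The function $t\mapsto\int(J_{F_t}-\star F_t^*\omega)$ is non-negative and vanishes at $t=0$. Since $J$ is differentiable at injective maps and at $0$, we may differentiate at $t=0$. By Cartan's formula,
\[
\int\langle\sigma,D\varphi^\top\rangle=\int d\omega(\varphi^\top,\partial_1F,\dots,\partial_nF),
\]
and the right-hand side is at most $C\int|\varphi|J_F$ in absolute value.
\end{proof}

By Nash's theorem, this covers all Riemannian targets. If $F$ is weakly conformal for a measurable metric $g$ on $\Omega$, then $\sigma$ is a constant multiple of $\sqrt{\det g}\,|DF|_g^{n-2}DF\,g^{-1}$, so (a) is the $n$-harmonic equation. If $g$ is continuous, a linear change of coordinates gives $K\le K_0$ near each point.

For the proof of Theorem~\ref{thm:compactness}, we need a slightly larger class. A \emph{weighted curve} is a pair $(F,N)$, where $N\ge1$ is a bounded measurable function and $F$ is as in the definition of $\M(K,\Lambda)$, except that both integrands in \eqref{eq:stationary} are multiplied by $N$. Its \emph{area measure} is $d\mu=NJ_F\,dx$. Unless a weight is mentioned, $N\equiv1$.

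By mollification, \eqref{eq:stationary} holds for continuous, compactly supported $\varphi\in W^{1,n}$. Take $\varphi=\eta\,X\circ F$, where $\eta$ is Lipschitz with compact support and $X$ is a $C^1$ vector field. By \eqref{eq:algebra},
\begin{equation}\label{eq:test}
\Big|\int\eta\,\dv_\Pi X(F)\,d\mu+\int N\langle\sigma\nabla\eta,X(F)\rangle\,dx\Big|\le\Lambda\int|\eta||X(F)|\,d\mu,
\end{equation}
where $\dv_\Pi X=\tr(DX\,\Pi)$. If $U\Subset\Omega$ is open and $X\circ F=0$ on $\partial U$, the same holds with $\eta=1_U$ and without the second integral.

\subsection{Caccioppoli's inequality}
Let $B$ be a ball with $2B\Subset\Omega$ and $\Lambda\osc_{2B}F\le1$. Let $c$ lie in the convex hull of $F(2B)$, and let $\eta\ge0$ be supported in $2B$. We apply \eqref{eq:test} to $\eta^n$ and $X(Y)=Y-c$. Since $\dv_\Pi X=n$, H\"older's inequality gives
\begin{equation}\label{eq:caccioppoli}
\int\eta^n\|DF\|^n\le C\int|\nabla\eta|^n|F-c|^n.
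\end{equation}
The Sobolev--Poincar\'e inequality and Gehring's lemma \cite{Geh73} yield $p>n$ with
\begin{equation}\label{eq:gehring}
\Big(\frac1{|B|}\int_B\|DF\|^p\Big)^{1/p}\le C\Big(\frac1{|B|}\int_{2B}\|DF\|^n\Big)^{1/n}.
\end{equation}
Here $C$ and $p$ depend only on $n$, $m$, $K$ and $\sup N$. By \eqref{eq:caccioppoli} and Morrey's inequality,
\begin{equation}\label{eq:osc}
\int_B\|DF\|^n\le C\big(\osc_{2B}F\big)^n\quad\text{and}\quad\big(\osc_BF\big)^n\le C\int_{2B}\|DF\|^n.
\end{equation}
In particular, $F$ is differentiable almost everywhere and has local H\"older estimates in terms of its oscillation.

\section{The local density}\label{sec:density}
In this section, $F$ is non-constant. Weights are allowed in Sections~\ref{sec:light} and~\ref{sec:branches}.

\subsection{The fibers are totally disconnected}\label{sec:light}

\begin{lemma}\label{lem:light}
No fiber of $F$ contains a continuum.
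\end{lemma}

\begin{proof}
Suppose that $F^{-1}(0)$ contains a continuum. If this fiber has interior points, let $x\in\Omega$ be a boundary point of its interior. Otherwise, let $x$ be a point of the continuum. In both cases, every small ball $B$ centered at $x$ contains a continuum $E_0$ on which $F=0$ and a continuum $E_1$ on which $F$ has no zeros.

For $\varepsilon>0$, let $\rho=(|Y|^2+\varepsilon^2)^{1/2}$ and $L=\log(1/\rho)$. Fix $B$ so small that $L\ge1$ and $\Lambda\rho L\le1/2$ on $F(2B)$ for all small $\varepsilon$. Let $X(Y)=\rho^{-n}L^{1-n}Y$ and $t=|\Pi Y|^2/\rho^2\in[0,1]$. Then $|X|\le(\rho L)^{1-n}$ and
\[
\dv_\Pi X=\rho^{-n}L^{1-n}\Big(n(1-t)+\frac{(n-1)t}L\Big)\ge(\rho L)^{-n}.
\]
We apply \eqref{eq:test} to $\eta^n$, where $\eta$ is a cut-off function in $2B$ that equals one on $B$. After absorbing the term with $\Lambda$, we get
\[
\int\eta^n\Big(\frac{\|DF\|}{\rho L}\Big)^n\le C\int|\nabla\eta|\,\eta^{n-1}\Big(\frac{\|DF\|}{\rho L}\Big)^{n-1}.
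\]
Hence $u_\varepsilon=\log L(F)$ satisfies $\int_B|\nabla u_\varepsilon|^n\le C$, uniformly in $\varepsilon$. As $\varepsilon\to0$, the functions $u_\varepsilon$ stay bounded on $E_1$ and tend to infinity uniformly on $E_0$. This contradicts \eqref{eq:loewner}.
\end{proof}

In particular, $\mu$ is positive on every non-empty open set.

\subsection{Local branches}\label{sec:branches}
An open set $U\Subset\Omega$ is \emph{proper over} an open set $O\subset\R^m$ if $F(U)\subset O$ and $F(\partial U)\cap O=\emptyset$. In this case, the area formula shows that the pushforward of $\mu|_U$ is the weight of a rectifiable varifold $V_U$ in $O$. Its tangent plane at $F(x)$ is the range of $DF(x)$ for $\mu$-almost every $x$. Its multiplicity at $y$ is the sum of $N$ over $U\cap F^{-1}(y)$, so $V_U$ is integral if $N\equiv1$. The support of $V_U$ is $F(U)$. By \eqref{eq:test} with $\eta=1_U$, its mean curvature is at most $\Lambda$.

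Let $U(x,r)$ be the component of $F^{-1}(B(F(x),r))$ that contains $x$. By Lemma~\ref{lem:light}, $x$ has arbitrarily small neighborhoods whose boundaries miss the fiber through $x$. Hence $U(x,r)$ shrinks to $x$ as $r\to0$, and it is proper over $B(F(x),r)$ for small $r$.

\begin{proposition}\label{prop:discrete}
The fibers of $F$ are discrete.
\end{proposition}

\begin{proof}
Let $y=F(x)$, and let $U=U(x,r)$ be proper. Suppose that $x_1,\dots,x_k\in U$ are distinct preimages of $y$. For small $s$, the sets $U(x_i,s)$ are disjoint subsets of $U$. Each of the corresponding varifolds has density at least one at $y$ by \ref{V1}. Therefore $k\le\Theta(V_U,y)<\infty$.
\end{proof}

For small $r$, the only point of $\overline{U(x,r)}$ in the fiber through $x$ is $x$ itself. The \emph{local density}
\[
\theta(x)=\theta_F(x)=\Theta(V_{U(x,r)},F(x))\ge1
\]
is then independent of $r$. If $U$ is proper over $O$, we have
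\begin{equation}\label{eq:sum}
\Theta(V_U,y)=\sum_{x\in U\cap F^{-1}(y)}\theta(x)\quad\text{for }y\in O.
\end{equation}
If $x\in U$ and $U$ is proper over $B(F(x),r)$, then \ref{V1} gives
\begin{equation}\label{eq:lower}
\mu(U)\ge\theta(x)\,e^{-\Lambda r}v_nr^n.
\end{equation}

We say that the \emph{area ratios on $W$ are at most $\Theta$} if
\[
\mu\big(W\cap F^{-1}(B(y,t))\big)\le\Theta v_nt^n\quad\text{for all }y\in\R^m\text{ and }t>0.
\]

\begin{lemma}\label{lem:ratios}
For each $x\in\Omega$ and $\varepsilon>0$, the area ratios on some neighborhood of $x$ are at most $\theta(x)+\varepsilon$.
\end{lemma}

\begin{proof}
Let $V=V_{U(x,r)}$ with $r$ small. Fix $s<r$ such that the ratio in \ref{V1} at $F(x)$ and radius $s$ is less than $\theta(x)+\varepsilon/2$. If $\kappa>0$ is small and $|y-F(x)|\le2\kappa$, then $B(y,s-2\kappa)\subset B(F(x),s)$. Hence \ref{V1} gives $\|V\|(B(y,t))\le(\theta(x)+\varepsilon)v_nt^n$ for $t\le\kappa$. Any neighborhood $W\subset U(x,\kappa)$ of $x$ with $\mu(W)\le v_n\kappa^n$ has the required property.
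\end{proof}

\begin{lemma}\label{lem:planar}
Suppose that $\Lambda=0$ and that $F(\Omega)$ lies in an $n$-plane $P$. Then $F\colon\Omega\to P$ is discrete and open. Moreover, $N$ and the sign of $\det DF$ are constant $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
By \ref{V5}, $V_{U(x,r)}$ is a constant multiple of the disc $P\cap B(F(x),r)$. Thus $F(U(x,r))$ is this disc, and $F$ is open. If $F$ is injective on $U(x,r)$, the constant multiplicity equals $N$ $\mu$-almost everywhere there. So $N$ and the local degree are locally constant outside the branch set. By \ref{T2}, the complement of the branch set is connected and has full $\mu$-measure.
\end{proof}

\subsection{The doubling property}
From now on, $N\equiv1$. Let
\[
M(x,\delta)=\max_{\overline B(x,\delta)}|F-F(x)|.
\]
If $\mu(W\cap\{|F-y|<t\})\le\Theta v_nt^n$ for all $t>0$, then integration by parts gives
\begin{equation}\label{eq:log}
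\int_{W\cap\{s\le|F-y|<t\}}|F-y|^{-n}\,d\mu\le\Theta v_n\big(1+n\log(t/s)\big)\quad\text{for }0<s<t.
\end{equation}

\begin{lemma}\label{lem:doubling}
Let $B=B(x,3\delta)\Subset\Omega$ and $y=F(x)$. Suppose that $\Lambda\osc_BF\le1$ and that $\mu(B\cap\{|F-y|<t\})\le\Theta v_nt^n$ for all $t>0$. Then every continuum $E\subset\overline B$ of diameter at least $\delta$ satisfies
\[
M(x,2\delta)\le C(n,K,\Theta)\max_E|F-y|.
\]
In particular, $M(x,2\delta)\le CM(x,\delta)$.
\end{lemma}

\begin{proof}
Let $s=\max_E|F-y|>0$ and $t=M(x,2\delta)/2$. We may assume that $t>s$. Let $W$ be a component of $B\cap\{|F-y|>t\}$ that meets $\overline B(x,2\delta)$.

We claim that $\overline W$ meets $\partial B$. Otherwise, we apply \eqref{eq:test} with $\eta=1_W$ and $X(Y)=\psi(Y)(Y-y)$, where $\psi(Y)=(|Y-y|^2-t^2)_+^2$. On $F(W)$, we have $\dv_\Pi X\ge n\psi$ and $\Lambda|X|\le\psi$. Hence $\mu(W)=0$, which is impossible.

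Thus $\overline W$ has diameter at least $\delta$. Let $T=\log(t/s)$, and let $u$ be $\log(|F-y|/s)$ truncated to $[0,T]$. By \eqref{eq:loewner} and \eqref{eq:log},
\[
cT^n\le\int_B|\nabla u|^n\le K\Theta v_n(1+nT).
\]
This bounds $T$.
\end{proof}

\begin{lemma}\label{lem:rescale}
Let $F_j\in\M(K,\Lambda_j)$ be non-constant on $B_j=B(x_j,R_j\delta_j)$, where $R_j\to\infty$ and $\Lambda_j\osc_{B_j}F_j\to0$. Suppose that
\[
\mu_j\big(B_j\cap\{|F_j-F_j(x_j)|<t\}\big)\le\Theta v_nt^n\quad\text{for all }j\text{ and }t>0.
\]
Then the maps
\begin{equation}\label{eq:rescale}
G_j(z)=\frac{F_j(x_j+\delta_jz)-F_j(x_j)}{M_{F_j}(x_j,\delta_j)}
\end{equation}
belong to $\M(K,\Lambda_j')$ with $\Lambda_j'\to0$. A subsequence converges locally uniformly on $\R^n$ to a non-constant map.
\end{lemma}

\begin{proof}
We have $\Lambda_j'=\Lambda_jM_{F_j}(x_j,\delta_j)\to0$. By iterating Lemma~\ref{lem:doubling}, the maps $G_j$ are locally uniformly bounded. They are equicontinuous by \eqref{eq:caccioppoli} and \eqref{eq:gehring}. Finally, $G_j(0)=0$ and $M_{G_j}(0,1)=1$.
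\end{proof}

\subsection{Regular points}

\begin{proposition}\label{prop:regular}
The singular set is closed, and
\[
S_F=\{\theta>1\}=\{\theta\ge1+\varepsilon_0\}.
\]
Almost everywhere, $J_F>0$ and $\theta=1$.
\end{proposition}

\begin{proof}If $x$ is regular, then $V_{U(x,r)}$ is a submanifold with multiplicity one, so $\theta(x)=1$. Conversely, suppose that $\theta(x)<1+\varepsilon_0$. By \ref{V3} and \eqref{eq:sum}, for small $r$ the map $F$ is a proper bijection of $U(x,r)$ onto a submanifold. Hence $x$ is regular. The regular set is open by definition.

By \eqref{eq:osc} and Lemmas~\ref{lem:ratios} and~\ref{lem:doubling}, small balls $B$ centered at a fixed point $x$ satisfy $\int_{2B}\|DF\|^n\le C\int_B\|DF\|^n$. Together with H\"older's inequality and \eqref{eq:gehring}, this gives
\[
0<\int_B\|DF\|^n\le C\Big(\frac{|B\cap\{J_F>0\}|}{|B|}\Big)^{1-n/p}\int_B\|DF\|^n.
\]
So the set $\{J_F=0\}$ has no density points.

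Let $x$ be a Lebesgue point of $J_F$ at which $F$ has an injective differential $A$. As $r\to0$, the set $U(x,r)$ lies in the ellipsoid $\{z:|A(z-x)|<(1+o(1))r\}$. Therefore $\mu(U(x,r))\le(1+o(1))v_nr^n$, and $\theta(x)=1$.
\end{proof}

\subsection{A modulus of continuity}

\begin{proposition}\label{prop:holder}
Let $F\in\M(K,0)$ and $0<\beta<\theta(x)^{\frac1{n-1}}/K$. Then $M(x,\delta)=O(\delta^\beta)$ as $\delta\to0$.
\end{proposition}

\begin{proof}
Assume that $x=0$ and $F(0)=0$, and write $\theta=\theta(0)$. Fix $\varepsilon\in(0,2^{-n})$. Let $U=U(0,r_0)$ be proper, with area ratios at most $\theta+\varepsilon$, and such that $F$ has no other zero in $U$. Fix $\delta_0$ with $\overline B(0,\delta_0)\subset U$. For small $\delta$, let
\[
l=l(\delta)=\min\{|F(z)|:\delta\le|z|\le\delta_0\}>0.
\]
Let $\eta$ equal $\log(\delta_0/|z|)/\log(\delta_0/\delta)$, truncated to $[0,1]$. For $s>0$, the field $X_s(Y)=(|Y|^2+s^2)^{-n/2}Y$ satisfies
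\[
\dv_\Pi X_s\ge ns^2(|Y|^2+s^2)^{-\frac{n+2}2}.
\]
The integral of the right-hand side over $\R^n$ is $nv_n$. By \eqref{eq:lower},
\[
\liminf_{s\to0}\int\eta\,\dv_\Pi X_s(F)\,d\mu\ge nv_n\theta.
\]
Now \eqref{eq:test}, H\"older's inequality and \eqref{eq:log} give
\begin{align*}
nv_n\theta&\le\int|\nabla\eta|\Big(\frac{\|DF\|}{|F|}\Big)^{n-1}\\
&\le(nv_n)^{\frac1n}\Big(\frac{K(\theta+\varepsilon)v_n(1+n\log(r_0/l))}{\log(\delta_0/\delta)}\Big)^{\frac{n-1}n}.
\end{align*}
Thus $l(\delta)=O(\delta^{\beta})$, provided that $\varepsilon$ is so small that $\beta\le\theta^{\frac n{n-1}}/(K(\theta+\varepsilon))$.

Choose $z$ with $\delta\le|z|\le\delta_0$ and $|F(z)|=l$. We claim that $z\in U(0,2l)$. Otherwise, $U(z,l)$ and $U(0,2l)$ are disjoint subsets of $U\cap\{|F|<2l\}$. Then \eqref{eq:lower} gives $(\theta+\varepsilon)(2l)^n\ge\theta(2l)^n+l^n$, contrary to the choice of $\varepsilon$. So there is a path from $0$ to $\partial B(0,\delta)$ on which $|F|<2l$. By Lemma~\ref{lem:doubling}, $M(0,2\delta)\le Cl(\delta)$.
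\end{proof}

\begin{corollary}\label{cor:high}
If $F\in\M(K,0)$ is non-constant, then $\Hd^1\big(F(\{\theta>(Kn)^{n-1}\})\big)=0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:holder}, the set $\{\theta>(Kn)^{n-1}\}$ is a countable union of bounded sets, on each of which $F$ is H\"older continuous with some exponent $\beta>n$. Covering such a set by $O(\delta^{-n})$ cubes of side $\delta$ shows that its image is $\Hd^1$-null.
\end{proof}

\section{Limits of minimal quasiregular curves}\label{sec:limits}
In this section, we prove Theorem~\ref{thm:compactness}. We write $J_j$, $\sigma_j$, $\Pi_j$, $\mu_j$ for the quantities associated with $F_j$.

\subsection{The weighted limit}

\begin{lemma}\label{lem:weighted}
Under the assumptions of Theorem~\ref{thm:compactness}, there are a subsequence and a function $1\le N\le K^{n-1}$ such that
\[
J_j\rightharpoonup NJ_F,\qquad J_j\Pi_j\rightharpoonup NJ_F\Pi,\qquad\sigma_j\rightharpoonup N\sigma
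\]
weakly in $L^1_{loc}$. Moreover, $\|DF\|^n\le KNJ_F$, and $(F,N)$ is a weighted curve with mean curvature bound $\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:gehring} and \eqref{eq:osc}, the sequence is bounded in $W^{1,p}_{loc}$ for some $p>n$. After passing to a subsequence, $J_j\rightharpoonup a$ in $L^{p/n}_{loc}$ and $\sigma_j\rightharpoonup\tau$ in $L^{p/(n-1)}_{loc}$. Convex constraints pass to weak limits, so
\[
\|DF\|^n\le Ka\quad\text{and}\quad\|\tau\|\le(Ka)^{\frac{n-1}n}.
\]
The $n\times n$ minors of $DF_j$ converge weakly to those of $DF$, so $J_F\le a$. Also, $|\int\langle\tau,D\varphi\rangle|\le\Lambda\int|\varphi|a$ for all test maps $\varphi$.

Let $\eta\in C_c^\infty(\Omega)$. We test \eqref{eq:stationary} for $F_j$ with $\eta(F_j^k-F^k)e_l$, where $F^k$ is the $k$th component. By the uniform convergence, $\int\eta(DF_j-DF)\sigma_j^T\to0$. Hence
\[
J_j\Pi_j=DF_j\sigma_j^T\rightharpoonup DF\,\tau^T=:Q.
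\]
The matrix $Q$ is symmetric, with $0\le Q\le aI$ and $\tr Q=na$. Its range lies in the range of $DF$, which has dimension at most $n$. So, where $a>0$, the matrix $Q$ has $n$ eigenvalues equal to $a$. There, $DF$ is injective and $Q=a\Pi$. Solving for $\tau$ gives $\tau=N\sigma$ with $N=a/J_F\ge1$. By \eqref{eq:algebra},
\[
NJ_F^{\frac{n-1}n}\le\|\tau\|\le(KNJ_F)^{\frac{n-1}n},
\]
so $N\le K^{n-1}$. Where $a=0$, both $DF$ and $\tau$ vanish, and we set $N=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compactness}}
It suffices to show that $N=1$ almost everywhere in Lemma~\ref{lem:weighted}. Suppose not. Then there is a Lebesgue point of $NJ_F$ at which $F$ has an injective differential $A$ and $N$ has a value $N_1>1$. We rescale at this point and choose a diagonal sequence. We may therefore assume that $F_j\in\M(K+1,\Lambda_j)$ on $B(0,4)$, with
\[
\Lambda_j\to0,\qquad F_j\to A\text{ uniformly},\qquad J_j\rightharpoonup N_1J(A).
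\]
Let $P$ be the range of $A$, oriented by $A$. Let $\pi$ be the orthogonal projection onto $P$, and let $d_j=\det D(\pi\circ F_j)$. Then $|d_j|\le J_j$ and $d_j\rightharpoonup J(A)$. Since $|\Pi_j-\pi|^2=2n-2\tr(\Pi_j\pi)$, Lemma~\ref{lem:weighted} gives numbers $\varepsilon_j\to0^+$ with
\[
\int_{B(0,3)}|\Pi_j-\pi|^2\,d\mu_j\le\varepsilon_j^2.
\]

\emph{Choice of a point.} By the Besicovitch covering theorem, all $x\in B(0,1)$ outside a set of $\mu_j$-measure at most $C\varepsilon_j$ satisfy
\begin{equation}\label{eq:tilt}
\int_{B(x,r)}|\Pi_j-\pi|^2\,d\mu_j\le\varepsilon_j\,\mu_j(B(x,r))\quad\text{for all }0<r\le1.
\end{equation}
On the other hand, $\mu_j(B(0,1)\cap\{d_j>0\})\ge\int_{B(0,1)}d_j\to v_nJ(A)$. So, for large $j$, there is a Lebesgue point $x_j\in B(0,1)$ of $d_j$, $J_j$ and $J_j\Pi_j$ that satisfies \eqref{eq:tilt} and $d_j(x_j)>0$. Then $\Pi_j(x_j)\to\pi$, and hence $d_j(x_j)/J_j(x_j)\to1$.

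\emph{Choice of a scale.} Consider the continuous function
\[
c_j(r)=\frac{\int_{B(x_j,r)}d_j}{\int_{B(x_j,r)}J_j},\qquad0<r\le1.
\]
As $j\to\infty$, we have $c_j(0^+)\to1$, whereas $c_j\to1/N_1$ uniformly on compact subsets of $(0,1]$. Fix $c$ with $\max\{1/2,1/N_1\}<c<1$. There are radii $\delta_j\to0$ with $c_j(\delta_j)=c$.

\emph{The blow-up.} The distance from $F_j(x_j)$ to $F_j(\partial B(0,3))$ is bounded below, and $\mu_j(B(0,3))$ is bounded above. By \ref{V1}, Lemma~\ref{lem:rescale} therefore applies on $B(x_j,1)$. Along a subsequence, the maps $G_j$ in \eqref{eq:rescale} converge to a non-constant map $G$. By Lemma~\ref{lem:weighted}, $G$ carries a weight $N'$ for which it is a weighted curve with $\Lambda=0$. By \eqref{eq:tilt}, its tangent planes equal $P$, so $G(\R^n)\subset P$. By Lemma~\ref{lem:planar}, $N'$ is constant and $\det DG$ has constant sign. Consequently,
\[
c=\lim_jc_j(\delta_j)=\frac{\int_{B(0,1)}\det DG}{\int_{B(0,1)}N'J_G}=\pm\frac1{N'}.
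\]

Finally, $N'$ is an integer. Indeed, let $D$ be a ball on whose closure $G$ is injective, and let $O$ be a small ball centered at the image of its center. For large $j$, the set $D\cap G_j^{-1}(O)$ is proper over $O$ for $G_j$. The resulting integral varifolds converge to $N'$ times the disc $P\cap O$, so \ref{V4} applies. This contradicts $1/2<c<1$.\qed

\begin{corollary}\label{cor:usc}
In Theorem~\ref{thm:compactness}, suppose that $F$ is non-constant and that $x_j\to x\in\Omega$. Then $\limsup_j\theta_{F_j}(x_j)\le\theta_F(x)$. In particular, limits of singular points are singular.
\end{corollary}

\begin{proof}
Let $B\Subset\Omega$ be a ball centered at $x$ whose closure contains no other point of the fiber through $x$. For small $r$ and large $j$, the set $B\cap\{|F_j-F_j(x_j)|<r\}$ is proper for $F_j$. By \eqref{eq:lower} and Theorem~\ref{thm:compactness},
\[
\limsup_j\theta_{F_j}(x_j)\le e^{\Lambda r}\,\frac{\mu(B\cap\{|F-F(x)|\le r\})}{v_nr^n}.
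\]
Let $r\to0$. The last claim follows from Proposition~\ref{prop:regular}.
\end{proof}

\section{Conical curves}\label{sec:cones}
A non-constant map $G\colon\R^n\to\R^m$ in $\M(K,0)$ is \emph{conical} if $G(0)=0$ and
\begin{equation}\label{eq:conical}
\mu(\{|G|<t\})\le\theta_G(0)\,v_nt^n\quad\text{for all }t>0.
\end{equation}

\subsection{Blow-ups}

\begin{lemma}\label{lem:conical}
Let $G$ be conical. Then $G$ is proper, $G^{-1}(0)=\{0\}$, and each set $\{|G|<t\}$ is connected. The image varifold $V$ of $G$ is a stationary cone with $\Theta(V,0)=\theta_G(0)$, and $\Pi G=G$ almost everywhere. Moreover,
\begin{equation}\label{eq:harnack}
\max_{|z|=\delta}|G(z)|\le C\min_{|z|=\delta}|G(z)|\quad\text{for all }\delta>0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $U(0,t)$ is unbounded for some $t$. Then Lemma~\ref{lem:doubling} gives $M(0,\delta)\le Ct$ for all $\delta$. By \eqref{eq:caccioppoli} with logarithmic cut-off functions, $G$ is constant, a contradiction.

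So every $U(0,t)$ is proper. By \eqref{eq:lower} and \eqref{eq:conical}, it has measure $\theta_G(0)v_nt^n$. The open set $\{|G|<t\}\setminus U(0,t)$ then has measure zero and is empty. Now \ref{V2} and \eqref{eq:sum} give all the claims except \eqref{eq:harnack}. That follows from the connectedness of $\{|G|<t\}$ and Lemma~\ref{lem:doubling}.
\end{proof}

\begin{proposition}\label{prop:blowup}
Let $F\in\M(K,\Lambda)$ be non-constant, let $x\in\Omega$, and let $\delta_j\to0^+$. Along a subsequence, the maps
\[
z\mapsto\frac{F(x+\delta_jz)-F(x)}{M(x,\delta_j)}
\]
converge locally uniformly to a conical map $G\in\M(K,0)$ with $\theta_G(0)=\theta_F(x)$. We call $G$ a \emph{blow-up} of $F$ at $x$. If $x$ is an accumulation point of $S_F$, then some blow-up at $x$ has a singular point on the unit sphere.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:ratios} and~\ref{lem:rescale} and Theorem~\ref{thm:compactness}, a subsequence converges to a non-constant $G\in\M(K,0)$ with area ratios at most $\theta_F(x)$. By Corollary~\ref{cor:usc}, $\theta_G(0)\ge\theta_F(x)$. So equality holds and $G$ is conical. For the last claim, take $\delta_j=|x_j-x|$, where $x_j\in S_F\setminus\{x\}$ tends to $x$, and apply Corollary~\ref{cor:usc} again.
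\end{proof}

\subsection{Singular points away from the vertex}

\begin{proposition}\label{prop:length}
Let $n\ge3$, and let $G$ be conical. If $S_G\not\subset\{0\}$, then $\Hd^1(G(S_G))>0$.
\end{proposition}

\begin{proof}
The set $E=G(S_G)$ is closed, since $G$ is proper. Suppose that $\Hd^1(E)=0$, and let $z_0\ne0$. We show that $z_0$ is regular.

Let $y_0=G(z_0)\ne0$, and choose $t>0$ with $ty_0\notin E$. The finitely many preimages of $ty_0$ are regular. So, near $ty_0$, the set $G(\R^n)$ is a finite union of embedded real-analytic $n$-manifolds through $ty_0$. Since $G(\R^n)$ is a cone, the same is true near $y_0$. Thus, for small $r$,
\[
G(\R^n)\cap B(y_0,r)=\Sigma_1\cup\dots\cup\Sigma_k,
\]
where each $\Sigma_i$ is a real-analytic submanifold, closed in $B(y_0,r)$ and diffeomorphic to an $n$-ball.

Let $U=U(z_0,r)$ and $U'=U\setminus G^{-1}(E)$. The closed set $G^{-1}(E)$ is totally disconnected, because $E$ is and $G$ has discrete fibers. By \ref{T1}, $U'$ is connected. It is also dense in $U$. Near each point of $U'$, the map $G$ is a homeomorphism onto a real-analytic $n$-manifold. By analytic continuation, the points of $U'$ that have a neighborhood mapped into $\Sigma_i$ form an open and closed subset of $U'$. By Baire's theorem, this subset is non-empty for some $i$. Hence $G(U)\subset\Sigma_i$.

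The map $G\colon U'\to\Sigma_i\setminus E$ is a proper local homeomorphism, and therefore a covering map. Since $n\ge3$, we have $\Hd^{n-2}(E)=0$, so $\Sigma_i\setminus E$ is simply connected by \ref{T3}. Thus $G$ is injective on $U'$. It follows that $V_U$ is $\Sigma_i$ with multiplicity one, and $\theta_G(z_0)=1$.
\end{proof}

\subsection{Conical curves of small distortion}

\begin{lemma}\label{lem:conformal}
If $G\in\M(1,0)$ is conical, then $S_G\subset\{0\}$.
\end{lemma}

\begin{proof}
Since $K=1$, the differential is conformal, and $\sigma=\lambda^{n-2}DG$ with $\lambda=\|DG\|$. Let $u=\log|G|$ on $\R^n\setminus\{0\}$. The identity $\Pi G=G$ gives
\[
|\nabla u|=\frac\lambda{|G|}\quad\text{and}\quad\frac{\sigma^TG}{|G|^n}=|\nabla u|^{n-2}\nabla u.
\]
It also gives $\dv_\Pi X(G)=0$ for $X(Y)=Y/|Y|^n$. By \eqref{eq:test}, the function $u$ is $n$-harmonic. In particular, it is $C^{1,\alpha}$-regular \cite{Uhl77}.

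Let $u_+(t)$ and $u_-(t)$ be the maximum and the minimum of $u$ on $\{|z|=e^t\}$. Comparison with the functions $a\log|z|+b$ shows that $u_+$ is convex and $u_-$ is concave. By \eqref{eq:harnack}, the convex function $u_+-u_-$ is bounded on $\R$, and hence constant. So $u_+$ is affine, say $u_+(t)=\gamma t+b$. Here $\gamma>0$ because $G(0)=0$.

Thus $u\le\gamma\log|z|+b$, with equality at some point. Near any point of equality, both functions have non-vanishing gradients, and their difference solves a linear uniformly elliptic equation. By the strong maximum principle, $u=\gamma\log|z|+b$ everywhere. Hence $\lambda=\gamma e^b|z|^{\gamma-1}$.

For $z\ne0$, it follows from \eqref{eq:osc} that $M(z,\delta)\ge c\delta$ for small $\delta$. By Proposition~\ref{prop:holder}, $\theta_G(z)=1$.
\end{proof}

\begin{proposition}\label{prop:bounded}
For each $\Theta\ge1$, there exists $K_1=K_1(n,m,\Theta)>1$ such that every conical $G\in\M(K_1,0)$ with $\theta_G(0)\le\Theta$ satisfies $S_G\subset\{0\}$.
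\end{proposition}

\begin{proof}
Otherwise, there are conical maps $G_j\in\M(K_j,0)$, with $K_j\to1$ and $\theta_{G_j}(0)\le\Theta$, that have singular points $z_j\ne0$. We apply Lemma~\ref{lem:rescale} with $x_j=0$ and $\delta_j=|z_j|$. By Theorem~\ref{thm:compactness}, the limit $G$ belongs to $\M(1,0)$. By Corollary~\ref{cor:usc},
\[
\mu(\{|G|<t\})\le\limsup_j\theta_{G_j}(0)\,v_nt^n\le\theta_G(0)\,v_nt^n,
\]
and $G$ has a singular point on the unit sphere. This contradicts Lemma~\ref{lem:conformal}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:reshetnyak}}
Claims (1) and (2), and the closedness of $S_F$, are contained in Propositions~\ref{prop:discrete} and~\ref{prop:regular}.

\emph{Porosity.} Suppose that it fails at $x$. Then there are $x_j\to x$ and $\delta_j\to0$ such that every ball of radius $\delta_j/j$ in $B(x_j,\delta_j)$ meets $S_F$. By Lemmas~\ref{lem:ratios} and~\ref{lem:rescale} and Theorem~\ref{thm:compactness}, the rescaled maps subconverge to a non-constant $G\in\M(K,0)$. By Corollary~\ref{cor:usc}, every point of $B(0,1)$ is singular for $G$. This contradicts Proposition~\ref{prop:regular}.

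\emph{Non-separation.} Since $S_F$ is nowhere dense, it suffices to show that $B\setminus S_F$ is connected for every ball $B\subset\Omega$. Suppose that $B\setminus S_F$ is the disjoint union of non-empty open sets $W_1$ and $W_2$. Then
\[
Z=B\cap\overline W_1\cap\overline W_2
\]
separates $B$, so it has topological dimension at least $n-1$ by \ref{T1}. We call the points of any such set $Z$ \emph{cut points}.

Let $\theta_*$ be the infimum of $\theta_F(x)$ over all cut points $x$ of all non-constant maps in $\bigcup_\Lambda\M(K,\Lambda)$. Suppose that cut points exist, and choose $F_j$ and cut points $x_j$ with $\theta_{F_j}(x_j)\to\theta_*$. Let $D_j$ be a ball centered at $x_j$, so small that the area ratios on $D_j$ are at most $\theta_{F_j}(x_j)+1/j$ and $\Lambda_j\osc_{D_j}F_j\le1/j$.

The ball $D_j$ meets both sets $W_1$ and $W_2$ of the partition associated with $x_j$. We slide a sufficiently small ball along a segment in $D_j$ from $W_1$ to $W_2$. Since $S_{F_j}$ is a null set, we find $B(w_j,\delta_j)$, with $B(w_j,j\delta_j)\subset D_j$, in which $W_1$ and $W_2$ each occupy half of the volume. By Lemma~\ref{lem:rescale} and Theorem~\ref{thm:compactness}, the maps $G_j$ rescaled on these balls subconverge to a non-constant $G\in\M(K,0)$ with area ratios at most $\theta_*$ on $\R^n$.

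The set $B(0,1)\setminus S_G$ is disconnected. Otherwise, it would contain a compact connected set with more than half of the volume of $B(0,1)$. By Corollary~\ref{cor:usc}, this set would miss $S_{G_j}$ for large $j$. It would then lie in one of the two rescaled sets $W_i$, which is impossible.

So $G$ has a set $Z$ of cut points of dimension at least $n-1$. Every $z\in Z$ satisfies $\theta_G(z)\ge\theta_*$, and hence $G(z+\cdot)-G(z)$ is conical. By Lemma~\ref{lem:conical}, the image varifold $V$ of $G$ is a cone, $G(z)$ lies in its spine $L$, and
\begin{equation}\label{eq:single}
G^{-1}(G(z))=\{z\}\quad\text{for all }z\in Z.
\end{equation}
Thus $G$ embeds the compact subsets of $Z$ into $L$, and $\dim L\ge n-1$.

If $\dim L=n$, then $G$ maps into $L$. By Lemma~\ref{lem:planar}, $G$ is discrete and open, and $S_G$ is its branch set. This contradicts \ref{T2}.

If $\dim L=n-1$, then $V$ is a finite sum of half-planes with common boundary $L$. By \ref{T1}, $G(Z)$ contains a disc $L\cap B(y,r)$ with $y\in G(Z)$. The set $U=G^{-1}(B(y,r))$ is connected by Lemma~\ref{lem:conical}. By \eqref{eq:single} and properness, its relatively closed subset $A=U\cap G^{-1}(L)$ is homeomorphic to an open $(n-1)$-ball. The exact sequence
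\[
H^{n-1}_c(A;\mathbb Z_2)\to H^n_c(U\setminus A;\mathbb Z_2)\to H^n_c(U;\mathbb Z_2)
\]
shows that $U\setminus A$ has at most two components. Each component is mapped into a single half-plane, so $V$ has at most two half-planes. Since $V$ is stationary, they are opposite and have equal multiplicities. Then $\dim L=n$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:small}}
Let $\Theta=(2n)^{n-1}$ and $K_0=\min\{2,K_1(n,m,\Theta)\}$. Suppose that the singular set of a non-constant $F\in\M(K_0,\Lambda)$ has an accumulation point in $\Omega$. By Propositions~\ref{prop:blowup} and~\ref{prop:length}, $F$ has a blow-up $G\in\M(K_0,0)$ with $\Hd^1(G(S_G))>0$.

By Corollary~\ref{cor:high}, the set $S_G\cap\{\theta_G\le\Theta\}$ has an image of positive length, so it is uncountable. It therefore contains an accumulation point $z$ of $S_G$. By Proposition~\ref{prop:blowup}, $G$ has a blow-up at $z$ whose density at the origin is at most $\Theta$ and which has a singular point on the unit sphere. This contradicts Proposition~\ref{prop:bounded}.\qed

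\subsection{Proof of Corollary~\ref{cor:bubbling}}
We use two facts about a map $F\in\M(K,\Lambda)$. First, let $D\Subset\Omega$ be open and $z\in D$. By \eqref{eq:lower},
\begin{equation}\label{eq:far}
\mu(D)\ge e^{-\Lambda s}v_ns^n\quad\text{whenever }0<s\le\operatorname{dist}(F(z),F(\partial D)).
\end{equation}
Second, by the Sobolev embedding on spheres, there is $\rho\in(\delta,2\delta)$ with
\begin{equation}\label{eq:sphere}
\big(\osc_{\partial B(x,\rho)}F\big)^n\le C\mu\big(B(x,2\delta)\setminus B(x,\delta)\big).
\end{equation}
Hence there is $\varepsilon_1=\varepsilon_1(n,m,K,\Lambda)>0$ such that $\mu(B(x,2\delta))<\varepsilon_1$ implies $\Lambda\osc_{B(x,\delta)}F\le1$.

Pass to a subsequence along which the measures $\mu_j$ converge weakly. Let $P$ be the finite set of atoms of the limit that have mass at least $\varepsilon_1$. By \eqref{eq:gehring}, the sequence is locally equicontinuous on $\Omega\setminus P$. By Theorem~\ref{thm:compactness}, a subsequence converges there to a map $F\in\M(K,\Lambda)$ of finite area.

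Let $x\in P$. By \eqref{eq:sphere}, there are radii $\rho_k\to0$ such that the oscillation of $F$ on $\partial B(x,\rho_k)$ tends to zero. Consider the annulus between the $k$th and the $l$th sphere, where $l>k$. By \eqref{eq:far}, its image lies within distance $o(1)$ of the images of these two spheres as $k\to\infty$, uniformly in $l$. The image is connected, so its diameter is $o(1)$. Thus $F$ extends continuously to $x$. Since points have zero $n$-capacity, the extension belongs to $W^{1,n}_{loc}(\Omega,\R^m)$ and satisfies \eqref{eq:stationary}.\qed

\subsection{Proof of Corollary~\ref{cor:cones}}
Let $G$ be a blow-up of $F$ at $x$. By Theorem~\ref{thm:small}, $S_G$ is countable, so $S_G\subset\{0\}$ by Proposition~\ref{prop:length}. Hence $\R^n\setminus\{0\}$ has a smooth structure in which $G$ is a minimal immersion. Since $\Pi G=G$, the proper function $|G|\colon\R^n\setminus\{0\}\to(0,\infty)$ has no critical points. Therefore
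\[
\R^n\setminus\{0\}\cong\Sigma\times(0,\infty),\quad\text{where }\Sigma=\{|G|=1\}.
\]
So $\Sigma$ is a closed $(n-1)$-manifold that is homotopy equivalent to a sphere. The map $G$ immerses it minimally in $\mathbb S^{m-1}$, and $G(\R^n)$ is the cone over $G(\Sigma)$.

In each of the three listed cases, this immersion is totally geodesic. For $m=n$, this is trivial. For $n=3$, the surface $\Sigma$ is a two-sphere, and a minimal two-sphere in $\mathbb S^3$ is totally geodesic \cite{Alm66}. In the Special Lagrangian case, $G$ is again calibrated by Theorem~\ref{thm:compactness}. Then $\Sigma$ is a minimal Legendrian two-sphere in $\mathbb S^5$, and these are totally geodesic \cite{Has04}.

Thus $G$ restricts to a covering map from $\R^n\setminus\{0\}$ onto a punctured $n$-plane. As $n\ge3$, it is injective. Hence $\theta_F(x)=\theta_G(0)=1$, and $x$ is regular.\qed

\end{document}
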